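# Geometric time delay interferometry of arbitrary generation with polynomially many links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometric time delay interferometry (TDI) cancels laser noise along a closed loop of optical links. Exhaustive searches have classified the shortest second-generation loops, while the known iteration to generation $n$ requires $2^{n+2}$ links. We show that polynomially many links suffice. For every $n$, there is a two-beam combination with $O(n^{16}\ln n)$ links whose delay-time residual vanishes through order $c^{-n}$ for all Keplerian orbits simultaneously. For uniformly flexing arms, the minimal number of links is $n^{2+o(1)}$. In both cases, any loop that responds to gravitational waves needs at least $(1/4-o(1))\,n^2/\ln n$ links. For arbitrary smooth arm lengths, we give an explicit multi-beam combination with $n^2+5n+2$ terms and a fourth-generation loop with 44 links. A bound on the residual at finite spacecraft velocity is also derived. All the solutions have the Michelson sensitivity curve.

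## I. INTRODUCTION

A space-borne gravitational wave (GW) detector has unequal and time-dependent arms, so its laser noise must be removed by combining delayed measurements [1]. For constant arms, the admissible combinations form a module over a commutative ring [2]. For moving spacecraft, the delays no longer commute. Vallisneri [3] represented the combinations by loops in space-time, which can be enumerated by computer [3,4].

Wang *et al.* [5] distinguished the rates of change of an arm in its two directions. Their ternary search found nine modified second-generation loops with sixteen links and none with twelve or fourteen. All nine retain a residual proportional to the arm accelerations. The search examines $3^{N-1}$ diagrams with $N$ links, so it cannot reach high generations.

Commutators provide another way to construct solutions [6,7]. Tinto and Dhurandhar [8] iterated them to obtain a Michelson combination of every generation $n$, with $2^{n+2}$ links. A better asymptotic bound is implicit in the combinatorics of words. Dudík and Schulman [9] found distinct binary words of length $\exp[O(\ln^2 n)]$ in which every subsequence of length at most $n$ occurs equally often. As explained in Sec. II, such a pair is a TDI solution of generation $n$. Both bounds are superpolynomial.

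In this work, we obtain polynomial upper bounds and a nearly quadratic lower bound, summarized in Table I. The main observation is that the equations of motion restrict the possible light travel times. There are $2^m$ beams with $m$ round trips, but once $m$ exceeds a fixed power of $n$, there are fewer possible expansions of their travel times through order $n$. Two beams must then have the same expansion, and they form the desired interferometer.

Pigeonhole arguments of this kind are classical in the Prouhet–Tarry–Escott problem and have been used for groups of diffeomorphisms [10]. Our lower bound uses the cyclotomic method of Boyd [11] and of Borwein and Mossinghoff [12].

**Table I.** Number of links $N$ for generation $n$.

| Motion | Combination | Result |
|---|---|---|
| Keplerian | single loop | $(\tfrac14-o(1))\,n^2/\ln n\le N_{\min}\le O(n^{16}\ln n)$ |
| Uniformly flexing | single loop | $(\tfrac14-o(1))\,n^2/\ln n\le N_{\min}\le(4+o(1))\,n^2\log_2 n$ |
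| Smooth | several beams, integer weights | $n^2+5n+2$ terms suffice |
| Smooth | several beams, weights $\pm1$ | $O(n^4\ln^2n)$ links suffice |
| Smooth, $n=4$ | single loop | 44 links suffice |

Section II gives the conventions and two lemmas. The solutions and lower bounds are derived in Sec. III. Section IV treats the residual at finite velocity, and Sec. V the sensitivity. Section VI contains concluding remarks. The count needed for Keplerian orbits is carried out in the Appendix.

## II. GEOMETRIC TDI AND INTEGER POLYNOMIALS

### A. Definitions and conventions

The link $e=ij$ is received at spacecraft (S/C) $i$ from S/C $j$, with light travel time $L_e(t)$. Its data stream is

$$\eta_{ij}=\mathcal D_{ij}p_j-p_i+\text{signal and secondary noises},\tag{1}$$

where $p_i$ is the laser phase noise, $\mathcal D_ex(t)=x(\varphi_e(t))$, and $\varphi_e(t)=t-L_e(t)$. The streams $\eta_{12},\eta_{21},\eta_{13},\eta_{31}$ are called $\eta_1,\eta_{2'},\eta_{1'},\eta_3$ in Ref. [5].

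A *loop* $w$ is a sequence of $N$ steps that starts and ends at S/C 1. A delay step $e=ij$ leads from $i$ to $j$, and the advance step $\bar e$ leads back. The associated operator and observable are defined by

$$\mathcal D_{\bar e}=\mathcal D_e^{-1},\quad \eta_{\bar e}=-\mathcal D_e^{-1}\eta_e,\quad \mathcal D_{ww'}=\mathcal D_w\mathcal D_{w'},\quad \eta_{ww'}=\eta_w+\mathcal D_w\eta_{w'}.\tag{2}$$

Thus $\eta_w=\sum_eP_e\eta_e$, where the $P_e$ are polynomials in the delays and advances. The laser noise telescopes to $p_1(\varphi_w(t))-p_1(t)$, with $\varphi_w=\mathcal D_wt$. The *delay-time residual* is $\delta_w=t-\varphi_w$. Substituting $p_i(t)=t$ gives the exact identity

$$\delta_w=\sum_eP_eL_e.\tag{3}$$

We write $P_e(\mathbf z)$ when the delays are replaced by six commuting variables $z_e$, and $\tilde P_e(z)$ when they are all replaced by one variable $z$. A loop is *responsive* if some $\tilde P_e\ne0$. Otherwise its equal-arm GW response is zero. Only responsive loops are counted in Table I.

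If a loop has equally many delay and advance steps, the laser noise cancels for constant equal arms. Collecting the coefficient of $p_i$ then gives

$$\sum_{j\ne i}\tilde P_{ij}(z)=z\sum_{j\ne i}\tilde P_{ji}(z).\tag{4}$$

The two round trips from S/C 1 are denoted by $a=(12)(21)$ and $b=(13)(31)$, with $A=\mathcal D_a$ and $B=\mathcal D_b$. A *beam* is a word in $a$ and $b$ without advances. Two beams $u,u'$ of $m$ letters form a loop $u\bar u'$ of at most $4m$ links. The first-generation Michelson combination is

$$X=\eta_{ab}-\eta_{ba}=(1-B)\eta_a-(1-A)\eta_b.\tag{5}$$

### B. Criteria for arbitrary generation

Write $L_e=\epsilon\,\ell_e$, where $\epsilon=1/c$. A loop is of *generation $n$* for a class of motions if

$$\delta_w=O(\epsilon^{n+1})\tag{6}$$

for every motion in the class. We consider three classes.

* **Smooth:** the six functions $\ell_e(t)$ are arbitrary. A term of order $\epsilon^{k+1}$ in $\delta_w$ contains $k$ time derivatives, so Eq. (6) is the criterion of Ref. [8].
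* **Uniformly flexing:** $\ell_e(t)=\lambda_e+\nu_et$, with twelve independent constants.
* **Keplerian:** the spacecraft move freely about a fixed central mass, with $\mu=GM\ge0$ and arbitrary initial conditions. As in Ref. [5], light travels along straight lines, so that
$$L_{ij}(t)=\epsilon\,|\mathbf x_i(t)-\mathbf x_j(t-L_{ij}(t))|.\tag{7}$$

To relate this to Ref. [5], linearize Eq. (3) about equal arms $L$. If $\tilde P_e=\sum_h\pi_hz^h$, the coefficient of the $k$th derivative of $L_e$ is $(-L)^k\sum_h\pi_hh^k/k!$. The modified second-generation criterion therefore says that $(1-z)^2$ divides every $\tilde P_e$.

To relate it to Ref. [9], expand $\mathcal D_u$ in $A-1$ and $B-1$, both of which are $O(\epsilon)$. The coefficients count the subsequences of $u$. Two beams with equal counts up to length $n$ thus satisfy Eq. (6).

### C. Two lemmas

The first lemma is classical.

**Lemma 1.** *As $r\to\infty$, there are distinct strings $\chi,\chi'\in\{0,1\}^m$ with $m=(\frac12+o(1))r^2\log_2r$ such that $(1-z)^r$ divides $Q(z)=\sum_{j<m}(\chi_j-\chi'_j)z^j$.*

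*Proof.* For $1\le k\le r$, the Taylor coefficient of order $k-1$ of $\sum_j\chi_jz^j$ at $z=1$ is an integer between $0$ and $\binom mk$. The number of possible lists of these coefficients is at most $\prod_{k\le r}2(em/k)^k$. For $m$ polynomial in $r$, its binary logarithm is $\frac12r^2\log_2(m/r)+O(r^2)$. This is less than $m$ for a suitable $m$ of the stated size, so two strings give the same list. ∎

**Lemma 2.** *If a loop is responsive and $(1-z)^r$ divides every $\tilde P_e$, with $r\ge1$, then*

$$N\ge8r\qquad\text{and}\qquad N\ge\left(\tfrac14-o(1)\right)\frac{r^2}{\ln r}.\tag{8}$$

*Proof.* Since $\sum_e\tilde P_e(1)=0$, the loop has $N/2$ steps of each kind.

Suppose that at most three $\tilde P_e$ are nonzero. By Eq. (4), no spacecraft touches exactly one of the corresponding links. These links therefore form a round trip or a triangle. Following Eq. (4) around this cycle gives $\tilde P_e=\pm z^k\tilde P_e$, with $|k|=2$ or $k$ odd, which is impossible. Hence at least four polynomials are nonzero.

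Write one of them as $\sum_{i\le s}(z^{h_i}-z^{h'_i})$, with no cancellation. The two lists of exponents have equal power sums through degree $r-1$. If $s<r$, Newton's identities would make the lists equal. Each of the four polynomials thus accounts for at least $2r$ steps, which proves the first bound.

For the second bound, we may assume $N\le r^2$. Multiply a nonzero $\tilde P_e$ by a power of $z$ to obtain an integer polynomial $P$ of degree less than $N/2$. The absolute values of its coefficients sum to at most $N$. Let $p$ be a prime and $\zeta=e^{2\pi i/p}$. Since $\prod_{k=1}^{p-1}(1-\zeta^k)=p$, the integer $\prod_{k=1}^{p-1}P(\zeta^k)$ is divisible by $p^r$. Its absolute value is at most $N^{p-1}$. Consequently,

$$p^r>N^{p-1}\quad\Longrightarrow\quad P(\zeta^k)=0\quad(1\le k<p).\tag{9}$$

Fix $\theta<1/2$. The function $(x-1)/\ln x$ is increasing and $\ln N\le2\ln r$, so Eq. (9) applies to every prime $p\le\theta r$ when $r$ is large. Counting roots and using the prime number theorem,

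$$\frac N2>\sum_{p\le\theta r}(p-1)=(1+o(1))\frac{\theta^2r^2}{2\ln r}.$$

Letting $\theta\to1/2$ completes the proof. ∎

For $r=2$, the first bound explains without a search why the modified second-generation loops of Ref. [5] need sixteen links.

## III. THE RESULTING TDI SOLUTIONS

### A. Uniformly flexing arms

**Theorem 1.** *For uniformly flexing arms, the least number of links of a responsive loop of generation $n$ satisfies*

$$\left(\tfrac14-o(1)\right)\frac{n^2}{\ln n}\le N_{\min}\le(4+o(1))\,n^2\log_2n.$$

*Proof.* For affine maps $\varphi_e(t)=z_et-y_e$, induction on the number of steps in Eq. (2) gives

$$\varphi_w(t)=Z_w\Big[t-\sum_ey_ez_e^{-1}P_e(\mathbf z^{-1})\Big],\qquad Z_w=\prod_ez_e^{P_e(\mathbf 1)}.\tag{10}$$

Here $z_e=1-\epsilon\nu_e$ and $y_e=\epsilon\lambda_e$. Set $t=0$ and vary the twelve constants independently. Equation (6) then requires every $P_e(\mathbf z)$ to vanish to order $n$ at $\mathbf z=\mathbf 1$. Conversely, this condition gives $Z_w=1$ and implies Eq. (6). The lower bound now follows from Lemma 2.

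For the upper bound, take $\chi,\chi'$ from Lemma 1 with $r=n-1$. Form a beam $u$ from $\chi$ by replacing each 1 with $ab$ and each 0 with $ba$. Form $u'$ from $\chi'$ in the same way. With commuting delays, Eq. (5) gives

$$\eta_{u\bar u'}=Q(AB)\,X.\tag{11}$$

The factor $Q(AB)$ vanishes to order $n-1$ at $\mathbf z=\mathbf1$, and every coefficient of $X$ vanishes there to first order. The loop is therefore of generation $n$. It is responsive because $Q\ne0$, and it has at most $8m$ links. ∎

By Eq. (3), these loops also cancel, for arbitrary unequal arms, every term that is linear in the variation of the arms and has fewer than $n$ derivatives.

The responsiveness condition is essential. Iterated commutators satisfy Eq. (6) with only $O(n^{1.45})$ links [13], and the lower bound shows that for large $n$ such loops have no equal-arm GW response.

### B. Keplerian orbits

**Theorem 2.** *There is a constant $C$ such that, for every $n\ge2$, some responsive two-beam loop with at most $Cn^{16}\ln n$ links is of generation $n$ for all Keplerian orbits simultaneously. Every responsive loop with this cancellation property has at least $(\frac14-o(1))n^2/\ln n$ links.*

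*Proof of the upper bound.* For a beam $u$ of $m$ letters, expand

$$\varphi_u(t)=t+\sum_{k\ge1}\frac{\epsilon^k}{k!}\Phi_k^u.\tag{12}$$

Each $\Phi_k^u$ is a function of $\mu$ and of the positions and velocities at time $t$. The Appendix shows that, as $u$ ranges over the $2^m$ beams, the list of functions $(\Phi_1^u,\ldots,\Phi_n^u)$ takes at most

$$\exp\left[C_0n^{16}\ln(2nm)\right]\tag{13}$$

values, where $C_0$ is an absolute constant. This is less than $2^m$ for $m=\lceil C_1n^{16}\ln n\rceil$, provided that $C_1$ is large enough.

Two distinct beams $u,u'$ therefore have the same list, and

$$\varphi_{u\bar u'}=\varphi_{u'}^{-1}\circ\varphi_u=t+O(\epsilon^{n+1})$$

for every orbit. The loop has at most $4m$ links.

Equality of $\Phi_1$ means that the beams contain equally many letters $a$. Number their positions from zero, and let $\chi_j$ and $\chi'_j$ indicate that the letter in position $j$ is $a$. Then

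$$\tilde P_{12}=-\tilde P_{13}=\sum_j(\chi_j-\chi'_j)z^{2j}\ne0,\tag{14}$$

so the loop is responsive.

*Proof of the lower bound.* It is enough to consider $\mu=0$. A static equilateral constellation shows that the loop has equally many delay and advance steps, so Eq. (4) holds.

Next, take coplanar unit vectors $\mathbf n_1,\mathbf n_2,\mathbf n_3$ at mutual angles of $120^\circ$. Near $t=1$, consider the motion

$$\mathbf x_i(t)=t\,\mathbf n_i+\kappa\,\boldsymbol\xi_i,$$

with arbitrary constant vectors $\boldsymbol\xi_i$. For $\kappa=0$, Eq. (7) gives $\varphi_e(t)=qt$ on all six links, where

$$1-q=\epsilon\sqrt{1+q+q^2}=\sqrt3\,\epsilon+O(\epsilon^2).$$

To first order in $\kappa$, it gives $\varphi_{ij}(t)=qt-\kappa y_{ij}$, with

$$y_{ij}=\frac{\epsilon\,(\mathbf n_i-q\mathbf n_j)\cdot(\boldsymbol\xi_i-\boldsymbol\xi_j)}{\sqrt{1+q+q^2}+\epsilon(q+\frac12)}.$$

The residual is analytic in $(\epsilon,\kappa)$, so Eq. (6) can be differentiated in $\kappa$. Using Eq. (10), we obtain

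$$\sum_{i\ne j}(\mathbf n_i-q\mathbf n_j)\cdot(\boldsymbol\xi_i-\boldsymbol\xi_j)\,\tilde P_{ij}=O(\epsilon^n),\tag{15}$$

where all polynomials are evaluated at $z=1/q$.

Put $R_i=\sum_j\tilde P_{ij}$. Equation (4) gives $\sum_j\tilde P_{ji}=qR_i$, so the coefficient of $\boldsymbol\xi_i$ in Eq. (15) is

$$(1+q^2)R_i\,\mathbf n_i-\sum_{j\ne i}(q\tilde P_{ij}+\tilde P_{ji})\,\mathbf n_j.$$

The two vectors $\mathbf n_j$ with $j\neq i$ are linearly independent and sum to $-\mathbf n_i$. Hence

$$(1+q^2)R_i+q\tilde P_{ij}+\tilde P_{ji}=O(\epsilon^n)\qquad(j\ne i).\tag{16}$$

Summing over $j$ gives $2(1+q+q^2)R_i=O(\epsilon^n)$, and therefore $q\tilde P_{ij}+\tilde P_{ji}=O(\epsilon^n)$. Combining this with the relation in which $i$ and $j$ are exchanged yields $(1-q^2)\tilde P_{ij}=O(\epsilon^n)$. Every $\tilde P_e$ is thus divisible by $(1-z)^{n-1}$, and Lemma 2 applies. ∎

The same loop works for every arm length, eccentricity and epoch. The upper bound remains polynomial when planets are included, as noted at the end of the Appendix.

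### C. Multi-beam combinations for smooth arm lengths

If more than two beams may be combined, no assumption on the dynamics is needed. For $Q(z)=\sum_{j=0}^hQ_jz^j$, define

$$Y_Q=\sum_{j=0}^hQ_j\,\eta_{u_j},\qquad u_j=a^jba^{h-j}.\tag{17}$$

For $Q=(1-z)^2$, this is the nested-commutator solution of Qian *et al.* [7], up to sign.

**Theorem 3.** *If $(1-z)^n$ divides $Q$, every laser noise term in $Y_Q$ with fewer than $n$ time derivatives of the arm lengths vanishes.*

*Proof.* Let $t_*=A^{h+1}t$ and

$$\vartheta_j=\varphi_{u_j}-t_*=A^j(B-A)A^{h-j}t.$$

Since $Q(1)=0$, the Taylor expansion of the laser noise is

$$\sum_{k\ge1}\frac{p_1^{(k)}(t_*)}{k!}\sum_jQ_j\vartheta_j^k.$$

Use $A^j=\sum_l\binom jl(A-1)^l$, and note that $A-1$ and $B-A$ are $O(\epsilon)$. The coefficient of $\epsilon^l$ in $\vartheta_j$ is then a polynomial in $j$ of degree at most $l-1$. In $\vartheta_j^k$, it has degree at most $l-k$, and each of its terms contains exactly $l-k$ derivatives of the arms. Summation against $Q_j$ annihilates all polynomials of degree less than $n$. ∎

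For $Q=(1-z)^n$, Eq. (17) contains $n$ distinct terms $A^i\eta_a$, $n+1$ terms $A^j\eta_b$, and $n(n+1)/2$ terms $A^jBA^i\eta_a$. Each is a round trip, so there are $n^2+5n+2$ one-way terms.

Alternatively, take $Q$ from Lemma 1. There are then at most $m$ beams, each with weight $\pm1$ and at most $2m$ links. The total is $O(n^4\ln^2n)$.

### D. A 44-link fourth-generation loop

Consider the loop

$$w=a\,b\,a^3\,\bar b\,a^2\,b\,a\,\bar b\,\bar a\,b\,\bar a^3\,\bar b\,\bar a^2\,b\,\bar a\,\bar b.\tag{18}$$

It has 22 round trips and hence 44 links. With commuting delays, Eq. (2) gives

$$\eta_w=(1-A-A^2+A^4+A^5-A^6)X=(1-A)(1-A^2)(1-A^3)X.\tag{19}$$

We show that it is of generation four for all smooth arm lengths. Let $\gamma_k$ be the lower central series of the free group on $a,b$, and write $[x,y]=xy\bar x\bar y$. The commutator of operators $1+O(\epsilon^k)$ and $1+O(\epsilon^l)$ is $1+O(\epsilon^{k+l})$. Every word in $\gamma_5$ therefore has residual $O(\epsilon^5)$.

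The inverse of $[a,[a^2,[a^3,[a,b]]]]$ lies in $\gamma_5$ and also satisfies Eq. (19). By Magnus' theorem [14], two words with the same commutative coefficients of $\eta_a$ and $\eta_b$ differ by an element of $[\gamma_2,\gamma_2]$. For two generators, $\gamma_2/\gamma_3$ is cyclic, so $[\gamma_2,\gamma_2]=[\gamma_2,\gamma_3]\subset\gamma_5$. Thus $w\in\gamma_5$, as required.

The iteration of Ref. [8] uses 64 links at this order. The shortest pair of words with equal subsequence counts through length four has twelve letters each [15], which corresponds to 48 links.

## IV. DELAY-TIME RESIDUAL AT FINITE VELOCITY

Equation (6) concerns an expansion in $1/c$. For a given analytic motion, the residual can also be bounded at the physical value of $c$.

Let $T_a=t-\varphi_a$ and $T_b=t-\varphi_b$ be the round-trip times, and let $[0,T]$ be the observation interval. Assume that both functions are holomorphic in the rectangle

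$$|\operatorname{Im}t|<\tau,\qquad-\tau-m\Lambda<\operatorname{Re}t<T+\tau+m\Lambda,$$

and that $|T_{a,b}|\le\Lambda$ and $|\dot T_{a,b}|\le\nu$ there. Put $J=\lceil2T/\tau\rceil$.

**Theorem 4.** *Suppose that $m\nu\le\ln2$ and that the positive integer $K$ satisfies*

$$\tfrac12JK(K+3)+\log_2(m+1)<m.\tag{20}$$

*Then there are distinct beams $u,u'$ of $m$ letters, with equally many letters $a$, such that*

$$\max_{0\le t\le T}|\varphi_u(t)-\varphi_{u'}(t)|\le(K+4)\,m\Lambda\,2^{-K}.\tag{21}$$

*Proof.* The round-trip times are real on the real axis. Each round trip therefore increases $|\operatorname{Im}t|$ by a factor of at most $1+\nu$, and $(1+\nu)^m<2$. It follows that $\delta_u$ is holomorphic and bounded by $m\Lambda$ in every disk of radius $\tau/2$ centered in $[0,T]$.

Cover $[0,T]$ by $J$ intervals $|t-t_0|\le\tau/4$ with $t_0\in[0,T]$. On each, write $\delta_u=\sum_k\alpha_k[4(t-t_0)/\tau]^k$. The coefficients are real, and Cauchy's estimate gives $|\alpha_k|\le m\Lambda2^{-k}$.

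For $0\le k<K$, divide the range of $\alpha_k$ into $2^{K-k+1}$ cells of width $m\Lambda2^{-K}$. Record these cells on all $J$ intervals, together with the number of letters $a$. There are at most $(m+1)2^{JK(K+3)/2}$ records, which is less than $2^m$ by Eq. (20).

Two beams thus share a record. Their first $K$ terms differ by at most $Km\Lambda2^{-K}$ in total, and their two tails contribute at most $4m\Lambda2^{-K}$. ∎

The combination $\eta_u-\eta_{u'}$ has $N=4m$ links, and for $m\gg J$ one may take $K\approx\sqrt{N/2J}$. Its mismatch over the whole observation thus decreases exponentially in $\sqrt N$. For $\nu\sim10^{-7}$, the restriction on $m$ allows millions of links.

## V. SENSITIVITY FUNCTION

We use the equal-arm approximation of Ref. [5], with $z=e^{2\pi ifL}$. The averaged GW response $R(f)$ and the secondary noise spectrum $\mathcal N(f)$ are Hermitian forms in the six $\tilde P_e$.

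Every solution constructed above has $\tilde P_{23}=\tilde P_{32}=0$ and

$$\tilde P_{12}=-\tilde P_{13}=(1-z^2)G(z^2),\qquad \tilde P_{21}=z\tilde P_{12},\qquad\tilde P_{31}=z\tilde P_{13},\tag{22}$$

for a nonzero polynomial $G$. For two beams, this follows from Eq. (14), whose right-hand side vanishes at $z^2=1$. For Eq. (17), one has $\tilde P_{13}=-\tilde P_{12}=Q(z^2)$. For the 44-link loop, it follows from Eq. (19).

The case $G=1$ is the Michelson combination, so

$$R=|G|^2R_X,\qquad\mathcal N=|G|^2\mathcal N_X,\qquad S=\sqrt{\frac{\mathcal N}{\frac25R}}=S_X\tag{23}$$

away from the zeros of $G$. The shorter solutions therefore lose no ideal sensitivity.

References [3,5] favor combinations with few nulls, but at high generation some nulls are unavoidable. Every loop of generation $n$ for uniformly flexing arms has polynomials that vanish to order $n$ at $f=0$. By Eq. (9), they also vanish at $f=k/(pL)$ for all integers $k$ and every prime $p$ with $p^n>N^{p-1}$. For Keplerian orbits, the same statements hold with $n-1$ in place of $n$.

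## VI. CONCLUDING REMARKS

The number of links needed for geometric TDI of generation $n$ grows polynomially for freely falling spacecraft. For uniformly flexing arms, the exponent is exactly two. For arbitrary smooth arms, polynomially many terms suffice when several beams are combined.

The upper bounds in Theorems 1 and 2, and Theorem 4, are existence results and do not provide an efficient search. Their advantage appears at generations well beyond the needs of LISA. The combinations in Eqs. (17) and (18), on the other hand, are explicit.

The optimal Keplerian exponent lies between 2 and 16 and is not determined here. We have also not settled whether a single loop of polynomial length can serve all smooth arm-length functions simultaneously.

## APPENDIX: COUNTING THE KEPLERIAN TRAVEL TIMES

We prove Eq. (13). Introduce $s_i=1/|\mathbf x_i|$ for $i=1,2,3$, and $\rho_j=|\mathbf x_1-\mathbf x_j|$ and $\sigma_j=1/\rho_j$ for $j=2,3$. We work with integer polynomials in these variables, $t$, $\mu$, and the components of the positions $\mathbf x_i$ and velocities $\mathbf v_i$. Let $\|F\|$ be the sum of the absolute values of the coefficients of $F$.

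**Time derivatives.** Let $\partial_i$ be the derivation that moves only S/C $i$:

$$\partial_i\mathbf x_i=\mathbf v_i,\qquad\partial_i\mathbf v_i=-\mu s_i^3\mathbf x_i,\qquad\partial_is_i=-s_i^3\,\mathbf x_i\cdot\mathbf v_i,$$

$$\partial_1\rho_j=\sigma_j(\mathbf x_1-\mathbf x_j)\cdot\mathbf v_1,\qquad\partial_j\rho_j=-\sigma_j(\mathbf x_1-\mathbf x_j)\cdot\mathbf v_j,\qquad\partial_i\sigma_j=-\sigma_j^2\,\partial_i\rho_j.$$

It annihilates the other variables. The total derivative is $\partial=\partial_t+\partial_1+\partial_2+\partial_3$.

Each of these derivations sends every variable to a polynomial of degree at most 5 and norm at most 12. It therefore raises the degree of $F$ by at most 4 and multiplies $\|F\|$ by at most $12\deg F$.

**One link.** Let $e$ be a link sent by S/C $j$ along an arm whose length is $\rho\in\{\rho_2,\rho_3\}$. Lagrange's reversion formula, applied to Eq. (7), gives $\mathcal D_e=\sum_k\epsilon^kE_{e,k}/k!$. Here $E_{e,0}=1$ and

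$$E_{e,k}F=(-1)^k\sum_{l=0}^{k-1}\binom{k-1}{l}\big(\partial_j^{\,l}\rho^k\big)\big(\partial^{k-l}F\big)\qquad(k\ge1).\tag{A1}$$

This operator preserves integer coefficients and raises the degree by at most $5k$. If $\deg F+5k\le\Delta$, it multiplies the norm by at most $(24\Delta)^k$.

**One beam.** For a beam with links $e_1,\ldots,e_{2m}$,

$$\Phi_k^u=\sum_{k_1+\cdots+k_{2m}=k}\frac{k!}{k_1!\cdots k_{2m}!}\,E_{e_1,k_1}\cdots E_{e_{2m},k_{2m}}\,t.\tag{A2}$$

For $k\ge1$, this integer polynomial does not contain $t$. The multinomial coefficients sum to $(2m)^k$, so, with $\Delta=5k+1$,

$$\deg\Phi_k^u\le\Delta,\qquad\|\Phi_k^u\|\le(48\Delta m)^k.\tag{A3}$$

**Symmetries.** The function $\Phi_k^u$ is invariant under rotations. Scaling lengths by $\alpha$ and times by $\beta$, with $\mu\to\alpha^3\beta^{-2}\mu$, multiplies it by $\alpha^k\beta^{1-k}$.

For $\mu>0$, it is therefore determined by its values at $\mu=1$ and $\mathbf x_1=(1,0,0)$, with the third component of $\mathbf v_1$ equal to zero. The case $\mu=0$ follows by continuity. These substitutions, with $s_1=1$, leave 14 free coordinates and preserve the bounds (A3).

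**Removal of the auxiliary variables.** Put $r_j=|\mathbf x_j|$ and multiply $\Phi_k^u$ by $(r_2r_3\rho_2\rho_3)^\Delta$. Only nonnegative powers of the four distances remain. They are at most $\Delta$ for $r_j$ and at most $2\Delta$ for $\rho_j$.

Replace $r_j^2$ and $\rho_j^2$ by their expressions in the coordinates, which have norms 3 and 6. The result is a linear combination of the 16 square-free products of $r_2,r_3,\rho_2,\rho_3$. Its coefficients are integer polynomials in 14 variables, of degree at most $7\Delta$. The norm has increased by a factor of at most $3^\Delta6^{2\Delta}=108^\Delta$.

Thus $\Phi_k^u$ is determined by

$$16\binom{7\Delta+14}{14}=O(k^{14})$$

integers, each of absolute value at most $108^\Delta(48\Delta m)^k$. The logarithm of the number of possible functions is $O[k^{15}\ln(2km)]$. Summing over $k\le n$ proves Eq. (13).

**Several gravitating bodies.** For $N_b$ point masses moving under Newtonian gravity, adjoin their positions, velocities, masses, and inverse distances to one another and to the spacecraft. Let $\partial$ be the total time derivative, and let $\partial_j$ in Eq. (A1) move these bodies together with S/C $j$. The degree and norm estimates change only by constants depending on $N_b$. Without using symmetries there are $18+7N_b$ free coordinates, so the same count gives $O(n^{20+7N_b}\ln n)$ links.
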